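\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}
\title{Nonlinear equilibria in the Gaussian Kyle model\\ with many assets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Kyle's single-period model of insider trading with $d$
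stocks, whose values and noise orders are independent standard
Gaussian variables. For $d=1$, Monteiro and Tourky have recently shown
that the linear equilibrium is the only one. We prove that uniqueness
fails for every sufficiently large $d$. There is a rotation invariant
equilibrium in which the insider's order is discontinuous; the ratio
of its sizes on the two sides of the jump tends to the golden ratio.
As a consequence, the model has a continuum of equilibria and, as
$d\to\infty$, the insider's equilibrium profits per stock fill a
nondegenerate interval.
\end{abstract}

\begin{description}
\item[Keywords:] Kyle equilibrium, non-uniqueness, cross-impact, large
deviations.
\item[AMS Subject Classification (2020):] 60F10, 91B24, 91B44, 91G15.
\end{description}

\section{Introduction}

Let $U$ and $V$ be independent standard Gaussian vectors in $\R^d$. We
study the pairs of Borel maps $q,f:\R^d\to\R^d$ such that
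\begin{align}
f(q(V)+U)&=\E[V\mid q(V)+U], \label{eq:eff}\\
q(\bv)&\in\argmax_{\bx\in\R^d}\ \E\ip{\bx}{\bv-f(\bx+U)},
\quad \bv\in\R^d. \label{eq:opt}
\end{align}
These are the equilibrium conditions in the single-period model of
Kyle~\cite{Kyle} with $d$ stocks. An insider knows the vector $V$ of
their values and submits the order $q(V)$. Noise traders submit $U$.
Market makers see only the sum of the two orders and quote prices by
the rule $f$. The pair
\begin{equation}\label{eq:lin}
q(\bv)=\bv,\qquad f(\by)=\by/2
\end{equation}
is an equilibrium. We ask whether there are any others.

The question is well understood for the variant of Rochet and
Vila~\cite{RV}, in which the insider also observes $U$. Kramkov and
Xu~\cite{KX} identified its equilibria with the solutions of a
backward martingale transport problem and deduced existence and
uniqueness under mild conditions on the law of $(U,V)$. Kramkov and
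S\^irbu~\cite{KS} carried this theory over to several stocks.

No such variational description is known for Kyle's original model.
For $d=1$, after the work of Boulatov, Kyle, and Livdan~\cite{BKL} and
of McLennan, Monteiro, and Tourky~\cite{MMT}, the uniqueness
of~\eqref{eq:lin} among all Borel pairs was proved in 2026 by Monteiro
and Tourky~\cite{MT}. The model with several stocks is due to
Caball\'e and Krishnan~\cite{CK}. Garc\'ia del Molino et
al.~\cite{GMBB} showed that it has only one \emph{linear} equilibrium
and used this equilibrium to estimate cross-impact. We are not aware
of any earlier example of a nonlinear equilibrium in this model.

Our answer is contained in Theorems~\ref{th:main} and~\ref{th:many}.
Theorem~\ref{th:main} constructs, for every large $d$, a nonlinear
equilibrium that commutes with rotations. Put
$\tau^2=(\sqrt5-1)/2$. If $|V|^2/d$ is somewhat above $\tau^2$, the
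insider trades almost as in~\eqref{eq:lin}. When $|V|^2/d$ falls below
a threshold close to $\tau^2$, the order is abruptly multiplied by a
factor close to $\tau^2$. Market makers recognize this regime from the
low total volume and reduce the price impact by the same factor. Thus,
the price of each stock depends on the orders for all the others,
although the market consists of $d$ independent copies of a model with
a unique equilibrium.

The second regime has exponentially small probability. Nevertheless,
its effect does not disappear in large markets. By
Theorem~\ref{th:many}, there is a continuum of equilibria, and there is
$\kappa>0$ such that every number in $[\frac12-\kappa,\frac12]$ is a
limit of equilibrium profits per stock. Corollary~\ref{cor:cov} treats
correlated stocks. Remark~\ref{rem:RV} explains why nothing similar
happens in the model of Rochet and Vila.

The small order acts as a costly signal in the sense of
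Spence~\cite{Spence}. However, the noise has full support, so that
there are no beliefs off the equilibrium path to choose from: the
pricing rule is smooth and is given everywhere by the Bayes formula.
In this respect our equilibria also differ from the ones with
discontinuous prices that P\'alv\"olgyi and Venter~\cite{PV} found in
the competitive model of Grossman and Stiglitz.

The proof occupies Sections~\ref{sec:radial}--\ref{sec:limit}. It
combines the Schauder theorem with large deviation estimates and with
a bound, of order $e^{C\log^2d}$, on the inverse of the equilibrium
equation linearized at~\eqref{eq:lin}. This bound is established in
Appendix~\ref{sec:lin}. We do not estimate the smallest dimension in
which uniqueness fails, and our method does not cover correlated
stocks without the symmetry assumed in Corollary~\ref{cor:cov}.

\section{Equilibria with many stocks}\label{sec:main}

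We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean scalar
product and norm and call $\|\bv\|=|\bv|/\sqrt d$ the \emph{size} of
$\bv\in\R^d$. The sizes of $\bv,\bx,\by$ are denoted by $v,x,y$. A map
$h:\R^d\to\R^d$ is \emph{radial with profile $\rho$} if $h(0)=0$ and
\[
h(\bv)=\rho(v)\,\bv/v,\quad \bv\neq0 .
\]

\begin{Definition}
An \emph{equilibrium} is a pair of Borel maps $(q,f)$ such that
$f(\bx+U)$ is integrable for every $\bx\in\R^d$ and
\eqref{eq:eff}--\eqref{eq:opt} hold. We denote by $Q=q(V)$ the
insider's order and by $S=f(Q+U)$ the price.
\end{Definition}

For $d=1$ this is the definition used in~\cite{MT}. Let
\[
\tau=\Bigl(\frac{\sqrt5-1}{2}\Bigr)^{1/2}=0.786\ldots,
\qquad m(s)=\frac{2s}{1+\sqrt{1+4s^2}},\quad s\geq0 .
\]

\begin{Theorem}\label{th:main}
Let $\delta>0$. For every sufficiently large $d$ there is an
equilibrium $(q,f)$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
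\item The maps $q$ and $f$ are radial, the profile $\rho$ of $q$ is
nondecreasing, and $Q$ has finite moments of all orders.
\item There is $t$ such that $|t-\tau|\leq\delta$ and
\[
|\rho(v)-\tau^3|\leq\delta,\quad \tfrac12\leq v<t;\qquad
|\rho(v)-v|\leq\delta,\quad t<v\leq300 .
\]
\item The profile $p$ of $f$ satisfies
\begin{align*}
|p(y)-\tau\, m(\tau^3y)|&\leq\delta,\quad 1\leq y\leq\sqrt2\tau-\delta,\\
|p(y)-y/2|&\leq\delta,\quad \sqrt2\tau+\delta\leq y\leq400 .
\end{align*}
\end{enumerate}
\end{Theorem}

Since $m(\sqrt2\tau^4)=\tau^2/\sqrt2$, the limiting price impact
$p(y)/y$ jumps from $\tau^2/2$ to $1/2$ at $y=\sqrt2\tau$.

\begin{Remark}
The value of $\tau$ can be guessed as follows. Suppose that the
insider plays~\eqref{eq:lin} if $\|V\|>t$ and submits an order of size
$w$ if $\|V\|$ is a little below $t$, where $w<t<1$. In the latter
case the total order has size close to $\sqrt{1+w^2}$. A total order of
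size $y$ can also be produced by~\eqref{eq:lin}, through an unusually
small $U+V$. As $U+V$ has the law of $\sqrt2\,V$, this explanation
prevails if $y>\sqrt2t$. The insider who wants to be recognized as a
low type trades up to this boundary:
\[
1+w^2=2t^2 .
\]
The price impact is then $tw/(1+w^2)$, and the profit per stock of the
type $t$ equals $w/(2t)$. The linear strategy would bring $t^2/2$.
Indifference gives $w=t^3$, and then $t=\tau$.
\end{Remark}

We postpone the proof and derive the consequences first. The next
identity is taken from~\cite{MT}, where $d=1$.

\begin{Lemma}\label{lem:profit}
Let $Q$ be a square integrable random vector and $S=\E[V\mid Q+U]$.
Then
\[
\E\ip{Q}{V-S}=\frac d2-\E\Bigl|S-\frac{U+V}2\Bigr|^2 .
\]
\end{Lemma}

\begin{proof}
The vector $V-S$ is orthogonal in $\cL^2$ to $Q+U$ and to $S$. The
first relation gives $\E\ip{Q}{V-S}=\E\ip US$. The second one gives
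$\E|S-(U+V)/2|^2=d/2-\E\ip US$.
\end{proof}

\begin{Remark}\label{rem:RV}
An insider who observes $U$ can submit the order $(V-U)/2$. It is
independent of the resulting total order $(U+V)/2$, and its
conditional expected profit given $U+V$ is $d/2$ for any pricing rule.
By Lemma~\ref{lem:profit}, every Rochet--Vila equilibrium with a
square integrable order has the price $(U+V)/2$, in agreement
with~\cite{KX,KS}. In Kyle's model this order is not available.
\end{Remark}

\begin{Theorem}\label{th:many}
There are $d_0\geq1$ and $\kappa>0$ such that the following holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $d\geq d_0$ there is a continuum of equilibria with distinct
continuous pricing rules.
\item For every $a\in[0,\kappa]$ there are equilibria in dimensions
$d=1,2,\dots$ for which, as $d\to\infty$,
\[
\frac1d\,\E\ip{Q}{V-S}\to\frac12-a,\qquad
\Bigl\|S-\frac{U+V}2\Bigr\|^2\to a\quad\text{in probability}.
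\]
\end{enumerate}
In all these equilibria $Q$ has finite moments of all orders.
\end{Theorem}

\begin{proof}
Fix a dimension $n$ and an equilibrium $(q,f)$ in $\R^n$ given by
Theorem~\ref{th:main} for $\delta=0.01$. Its loss
$\lambda=\E|S-(U+V)/2|^2$ is strictly positive. Otherwise,
$f(q(\bv)+\mathbf u)=(\bv+\mathbf u)/2$ for almost all
$(\bv,\mathbf u)$. The radial map $f$ then equals $\by/2$ almost
everywhere, contrary to item~(c) of that theorem, because
$\tau m(\tau^3y)\leq\tau^4y<0.4y$.

Suppose that $\R^d$ is an orthogonal sum of subspaces and that an
equilibrium is given in each of them. The projections of $(U,V)$ on
these subspaces are independent and the insider's objective is
additive. Hence, the direct sum of these equilibria is an equilibrium
in $\R^d$.

For $d\geq d_0=n+1$ we use $(q,f)$ on an $n$-dimensional subspace $E$
and~\eqref{eq:lin} on its complement. The difference between the
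resulting pricing rule and $\by/2$ has a range that spans $E$. Thus,
distinct subspaces give distinct rules. These rules are continuous;
see~\eqref{eq:bayes} below. This proves~(a).

For~(b) we set $\kappa=\lambda/n$ and use $(q,f)$ on
$\lfloor ad/\lambda\rfloor$ disjoint groups of $n$ stocks
and~\eqref{eq:lin} on the remaining ones. The claim follows from
Lemma~\ref{lem:profit} and the law of large numbers.
\end{proof}

\begin{Corollary}\label{cor:cov}
Let $U$ and $V$ be independent centered Gaussian vectors with
invertible covariance matrices $\Sigma_U$ and $\Sigma_V$. If
$\Sigma_U\Sigma_V$ has an eigenvalue of multiplicity at least $d_0$,
then there is a continuum of equilibria.
\end{Corollary}

\begin{proof}
Equilibria are preserved if orders are multiplied by an invertible
matrix $B$, and values and prices by $(B^\top)^{-1}$. We can choose $B$
so that $\Sigma_U$ becomes the identity and $\Sigma_V$ becomes
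diagonal, with the eigenvalues of $\Sigma_U\Sigma_V$ on the diagonal.
On the large eigenspace we rescale values and prices by a constant and
apply Theorem~\ref{th:many}. For the other stocks we use the linear
equilibrium.
\end{proof}

\section{Radial strategies}\label{sec:radial}

From now on $d\geq3$. Let $\varphi$ be the density of $V$ and $\chi$
be the law of $\|V\|$. Then
\begin{equation}\label{eq:chi}
\chi(dv)=k_d\,e^{-dI(v)}\frac{dv}{v},\qquad
I(v)=\frac{v^2-1}2-\log v,\qquad k_d\sim\sqrt{d/\pi}.
\end{equation}
We put $Y_x=\|\bx+U\|$ and $\bar y(x)=\sqrt{1+x^2}$. For every $r>0$
the probability of $\{|Y_x-\bar y(x)|>r\}$ is exponentially small in
$d$, uniformly for $x$ in a bounded set.

For a vector $\omega$ distributed uniformly on the unit sphere, let
\[
\Lambda_d(s)=\frac1d\log\E e^{ds\,\omega_1},\qquad
m_d(s)=\Lambda_d'(s)=
\frac{\mathsf I_{d/2}(ds)}{\mathsf I_{d/2-1}(ds)}\in[0,1),
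\]
where $\mathsf I_\nu$ is the modified Bessel function. By
Amos~\cite{Amos}, for $\nu\geq0$ and $r>0$,
\[
\frac{r}{\nu+1+\sqrt{r^2+(\nu+1)^2}}\leq
\frac{\mathsf I_{\nu+1}(r)}{\mathsf I_\nu(r)}\leq
\frac{r}{\nu+\sqrt{r^2+\nu^2}} .
\]
The function $m$ is inverse to $u\mapsto u/(1-u^2)$ on $[0,1)$. Hence,
$0<m'\leq1$, the ratio $m(s)/s$ is decreasing, and
\begin{equation}\label{eq:m}
1-\frac1{2s}\leq m(s)\leq s,\qquad
m(x\bar y(x))=\frac{x}{\bar y(x)},\qquad
m\leq m_d\leq\frac{d}{d-2}\,m .
\end{equation}
We define
\begin{gather*}
\Lambda(s)=\int_0^sm(r)\,dr=
\max_{0\leq u<1}\bigl(su+\tfrac12\log(1-u^2)\bigr),\\
K_d(x,y)=\frac{x^2+y^2}2-\Lambda_d(xy),\qquad
K(x,y)=\frac{x^2+y^2}2-\Lambda(xy).
\end{gather*}
Then $(x-y)^2/2\leq K_d\leq K$ and $K_d\to K$ locally uniformly. The
average of $\varphi(\by-\bx)$ over the vectors $\bx$ of size $x$ is
$(2\pi)^{-d/2}e^{-dK_d(x,y)}$, while $U+V$ has the density
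\[
g(\by)=(2\pi)^{-d/2}e^{-dK_*(y)},\qquad
K_*(y)=\frac{y^2}4+\frac{\log2}2 .
\]

\begin{Lemma}\label{lem:K}
Define $J$ by $K(x,y)-K_*(y)=J(x,y)-I(y/\sqrt2)$, $x\geq0$, $y>0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $J\geq0$. If $x<y$, then
$J(x,y)\leq I(\sqrt{y^2-x^2})$. In particular, $K(\cdot,\bar y(x))$
attains its minimum at $x$.
\item If $x\leq\frac12$, then $\partial_y(K(x,y)-K_*(y))\geq y/4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The variational formula for $\Lambda$ gives
\[
J(x,y)=\min_{0\leq u<1}
\Bigl(\frac{(x-yu)^2}2+I\bigl(y\sqrt{1-u^2}\bigr)\Bigr).
\]
This is nonnegative, and $u=x/y$ yields the upper bound. The
derivative in~(b) equals $y/2-xm(xy)\geq y/2-x^2y$.
\end{proof}

Let $q$ be radial with a Borel profile $\rho\geq0$.
Condition~\eqref{eq:eff} holds for the smooth map
\begin{equation}\label{eq:bayes}
f(\by)=\frac{\E[V\varphi(\by-q(V))]}{\E[\varphi(\by-q(V))]} .
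\end{equation}
Integration over spheres shows that $f$ is radial with the profile
\begin{equation}\label{eq:p}
p(y)=\int v\,m_d(\rho(v)y)\,\pi_y(dv)\geq0,
\end{equation}
where $\pi_y$ is the probability measure proportional to
$e^{-dK_d(\rho(v),y)}\chi(dv)$. In the same way, the expected cost per
stock of an order $\bx$ is
\begin{equation}\label{eq:c}
c(x)=\frac1d\,\E\ip{\bx}{f(\bx+U)}=x\,\E[p(Y_x)\,m_d(xY_x)]\geq0 .
\end{equation}
As $\ip{\bx}{\bv}\leq d\,xv$, condition~\eqref{eq:opt} holds if
\begin{equation}\label{eq:opt1}
\rho(v)\in\argmax_{x\geq0}\,(vx-c(x)),\quad v>0 .
\end{equation}

\begin{Lemma}\label{lem:cont}
If $\rho\leq3$ on $[0,2]$, then $p(y)\leq2(y+4)$. If profiles $\rho_n$
with this property converge to $\rho$ in $\chi$-measure, $d$ being
fixed, then $p_n\to p$ pointwise and $c_n\to c$ locally uniformly.
\end{Lemma}

\begin{proof}
Since $\chi([0,2])\geq3/4$, the denominator in~\eqref{eq:bayes} is at
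least $\frac34(2\pi)^{-d/2}e^{-d(y+3)^2/2}$. By the Jensen inequality,
\[
e^{dp(y)^2/4}\leq\tfrac43\,e^{d(y+3)^2/2}\,\E e^{|V|^2/4}
=\tfrac43\,2^{d/2}e^{d(y+3)^2/2},
\]
which gives the bound. The dominated convergence theorem, applied
first to~\eqref{eq:bayes} and then to
$\int|f_n-f|(\by)\sup_{|\bx|\leq r}\varphi(\by-\bx)\,d\by$, gives the
rest.
\end{proof}

\section{Equilibrium with bounded orders}\label{sec:fixed}

In this section the sizes of the insider's orders are bounded by a
number $M\geq400$. We use two more parameters. The first one,
$\eta>0$, is a small absolute constant. The second one,
$\eps\in(0,0.002]$, is any sufficiently small number. All statements
hold for $d\geq d(\eps)$, where $d(\eps)$ \emph{does not depend on
$M$}.

The letters $C$ and $\alpha$ stand for positive absolute constants,
which may change from line to line and do not depend on $\eta$,
$\eps$, $d$, or $M$. We write $a\lesssim b$ if $a\leq e^{o(d)}b$ as
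$d\to\infty$; in particular, powers of $d$ are ignored. The terms
$o(d)$ and $o(1)$ are uniform in $M$, in the element of the set
$\Theta$ below, and in the variables over their indicated ranges.

Let $\Theta$ be the set of quadruples $\theta=(w,\sigma,z,b)$, where
\begin{enumerate}[label={\rm(\roman*)}]
\item $w\in[0.48,0.49]$;
\item $\sigma:[0,0.8]\to[-1,\eps]$ is nondecreasing and
$\sigma\geq-5\eps$ on $[0.7,0.8]$;
\item $z:[\frac34,300]\to\R$ satisfies
$\sup|z|+\operatorname{Lip}(z)\leq e^{-\eta d}$;
\item $b:(300,\infty)\to[299,M]$ is nondecreasing.
\end{enumerate}
We regard $\sigma$ and $b$ as elements of $\cL^1(\chi)$ and use the
uniform norm for $z$. By the theorems of Helly and Arzel\`a--Ascoli,
$\Theta$ is a nonempty convex compact set in a Banach space.

Given $\theta\in\Theta$, we define the threshold
\[
t=\sqrt{(1+w^2)/2}\in(0.78,0.79),\qquad\text{so that}\quad
\sqrt2t=\bar y(w)<1.114 .
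\]
Let $\zeta$ be the radial map whose profile is $z$ on $[\frac34,300]$
and zero elsewhere. Appendix~\ref{sec:lin} describes a linear operator
$\cA$, the linearization of the best response at~\eqref{eq:lin}. Let
$\xi$ be the solution of $\xi=\zeta+\cA\xi$ from
Lemma~\ref{lem:res}, let $\ell$ be the profile of $\cA\xi$, and put
\begin{equation}\label{eq:f1}
f_1(\by)=\E\bigl[Z\,\ip{\by/2-Z}{\xi(\by/2+Z)}\bigr],\qquad
Z\sim N(0,\tfrac12\mathrm{Id}).
\end{equation}
According to Lemmas~\ref{lem:local} and~\ref{lem:ident}, for
$x\leq400$ and $y\leq410$,
\begin{gather}
|\ell(x)|+|\ell'(x)|+|\ell''(x)|\lesssim e^{-\eta d},\label{eq:ell}\\
\bigl(\E|\xi(\by/2+Z)|^8\bigr)^{1/8}+|f_1(\by)|
+\bigl(\E|f_1(\bx+U)|^4\bigr)^{1/4}\lesssim e^{-\eta d},\label{eq:xi}\\
\nabla\,\E\ip{\bx}{f_1(\bx+U)}=-\cA\xi(\bx).\label{eq:ident}
\end{gather}

We associate with $\theta$ the radial strategy $q$ with the profile
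\begin{equation}\label{eq:rho}
\rho(v)=
\begin{cases}
\max(w+\sigma(v),0), & v<t,\\
v+z(v)+\ell(v), & t\leq v\leq300,\\
b(v), & v>300,
\end{cases}
\end{equation}
and the corresponding $f$, $p$, and $c$. Thus,
$q(\bv)=\bv+\xi(\bv)$ in the middle range, $\rho\leq\frac12$ below it,
and Lemma~\ref{lem:cont} applies.

Let $A_0$, $A_1$, and $A_2$ be the events that $\|V\|$ belongs to the
first, second, and third range in~\eqref{eq:rho}. Setting
\[
G_j(\by)=\frac{\E[\varphi(\by-q(V))1_{A_j}]}{g(\by)},\qquad
H_j(\by)=\frac{\E[(V-\by/2)\varphi(\by-q(V))1_{A_j}]}{g(\by)},
\]
we have
\begin{equation}\label{eq:GH}
f(\by)=\frac{\by}2+\frac{H_0+H_1+H_2}{G_0+G_1+G_2}(\by).
\end{equation}
The first lemma shows that the market makers' beliefs switch from
$A_0$ to $A_1$ near $y=\sqrt2t$.

\begin{Lemma}\label{lem:weights}
For $y\in[0.99,410]$ we have
\begin{gather}
|G_1-1|\lesssim e^{-\eta d},\qquad
|H_1-f_1|+G_2+|H_2|\lesssim e^{-2\eta d},\label{eq:G1}\\
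G_0+|H_0|\lesssim e^{-d(y^2-2t^2)/8}\quad\text{if } y\geq\sqrt2t,
\label{eq:G0up}\\
G_0\gtrsim e^{d(2t^2-y^2)/8-C\eps^2d}\quad\text{if } y\leq\sqrt2t .
\label{eq:G0low}
\end{gather}
\end{Lemma}

\begin{proof}
The function $\bv\mapsto\varphi(\bv)\varphi(\by-\bv)/g(\by)$ is the
density of $\by/2+Z$. If $t\leq v\leq300$, then
$|\xi(\bv)|\lesssim e^{-\eta d}$ by~\eqref{eq:ell}, and
\[
\frac{\varphi(\by-q(\bv))}{\varphi(\by-\bv)}
=e^{\ip{\by-\bv}{\xi(\bv)}-|\xi(\bv)|^2/2}
=1+\ip{\by-\bv}{\xi(\bv)}+r,\qquad |r|\lesssim e^{-2\eta d}.
\]
Therefore, up to an error $\lesssim e^{-2\eta d}$, the pair
$(G_1,H_1)$ equals
\[
\E\bigl[(1,Z)\bigl(1+\ip{\by/2-Z}{\xi(\by/2+Z)}\bigr)
1_{\{t\leq\|\by/2+Z\|\leq300\}}\bigr].
\]
The size of $\by/2+Z$ concentrates at
$\sqrt{y^2/4+1/2}\in[0.86,206]$. Hence, the indicator vanishes with
probability $\lesssim e^{-\alpha d}$. By~\eqref{eq:xi} and the
H\"older inequality, its removal adds an error
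$\lesssim e^{-\alpha d/2}$. For $\eta\leq\alpha/4$ we obtain the
estimates for $G_1$ and $H_1$.

By Lemma~\ref{lem:K}(a),
$K_d(x,y)-K_*(y)\geq-I(y/\sqrt2)-o(1)$. This holds uniformly over all
$x\geq0$, because $K_d\geq(x-y)^2/2$. As $y/\sqrt2\in[0.7,290]$,
formula~\eqref{eq:chi} gives
\[
G_2+|H_2|\lesssim e^{d(I(290)-I(300))}\leq e^{-d}.
\]

Finally, $|H_0|\lesssim G_0$ and
\[
G_0=\int_{[0,t)}e^{-d(K_d(\rho(v),y)-K_*(y))}\chi(dv),\qquad
e^{-dI(t)}\lesssim\chi([0.7,t))\leq\chi([0,t))\lesssim e^{-dI(t)} .
\]
At $y=\sqrt2t$ we have $K(x,y)-K_*(y)=J(x,\bar y(w))-I(t)$. By
Lemma~\ref{lem:K}(a), the term $J(x,\bar y(w))$ is nonnegative, and it
is at most $C\eps^2$ for $x=\rho(v)$ with $v\in[0.7,t)$. Integrating
the inequality of Lemma~\ref{lem:K}(b) between $\sqrt2t$ and $y$, we
arrive at~\eqref{eq:G0up} and~\eqref{eq:G0low}.
\end{proof}

In particular, for every fixed $r>0$,
\begin{equation}\label{eq:plin}
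p(y)=y/2+o(1),\quad \sqrt2t+r\leq y\leq410 .
\end{equation}

\begin{Lemma}\label{lem:lowprice}
We have
\begin{align*}
p(y)&\geq t\,m((w-5\eps)y)-C\eps\bigl(|y-\sqrt2t|+\eps\bigr),
&&0.99\leq y\leq1.12,\\
p(y)&\leq t\,m((w+\eps)y)+\eps^2,&&0.99\leq y\leq\sqrt2t-C\eps^2 .
\end{align*}
\end{Lemma}

\begin{proof}
Let $y\in[0.99,1.12]$, let $\pi^0_y$ be the measure $\pi_y$ conditioned
on $[0,t)$, and let $p_0(y)$ be the integral~\eqref{eq:p} with respect
to $\pi_y^0$. Since $\rho\leq w+\eps$ on $[0,t)$, we have
$p_0(y)\leq t\,m((w+\eps)y)+o(1)$.

If $v\in[0.7,t)$, then $\rho(v)\in[w-5\eps,w+\eps]$ and
$y^2-\rho(v)^2\in[0.73,1.04]$. Lemma~\ref{lem:K}(a) gives
$J(\rho(v),y)\leq0.03$. As $J\geq0$ everywhere and
$I(0.7)-I(t)>0.04$, it follows that $\pi^0_y([0,0.7))=o(1)$.

By the same lemma, $\partial_xK(w,\sqrt2t)=0$. Hence, the oscillation
of $K(\cdot,y)$ on $[w-5\eps,w+\eps]$ is at most
\[
r=C\eps\bigl(|y-\sqrt2t|+\eps\bigr).
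\]
On the other hand, $I(v)-I(t)\geq0.4(t-v)$ for $v\leq t$. Therefore,
the $\pi_y^0$-measure of $[0.7,t-3r)$ is
$\lesssim e^{-1.2rd+rd}\leq e^{-\alpha\eps^2d}$. We deduce that
\[
p_0(y)\geq t\,m((w-5\eps)y)-3r-o(1).
\]

By~\eqref{eq:G1}, $p(y)$ is the average of $p_0(y)$ and $y/2+o(1)$
with weights proportional to $G_0$ and $1+o(1)$. Since
$t\,m(wy)\leq y/2$, the lower bound extends from $p_0$ to $p$. If
$y\leq\sqrt2t-C\eps^2$ with $C$ large enough, then $G_0\to\infty$
by~\eqref{eq:G0low}, and the upper bound extends as well.
\end{proof}

We split the available orders into small and large ones and put
\[
W_0(v)=\max_{0\leq x\leq1/2}(vx-c(x)),\qquad
W_1(v)=\max_{1/2\leq x\leq M}(vx-c(x)).
\]
Let $\beta_0(v)$ and $\beta_1(v)$ be the largest maximizers. Every
maximizer is a subgradient of the convex function $W_i$. Hence,
$\beta_i$ is nondecreasing, and the maximizer is unique for all but
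countably many $v$.

\begin{Lemma}\label{lem:small}
For $v\in[0.5,0.8]$ we have $w-13\eps\leq\beta_0(v)\leq w+\eps$. If,
moreover, $v\geq0.7$, then $\beta_0(v)\geq w-5\eps$. Finally,
$|W_0(t)-w/(2t)|\leq C\eps$.
\end{Lemma}

\begin{proof}
On $[0,\frac12]^2$ the smooth function
\[
\Gamma(x,a)=x^2\,\frac{m(a\bar y(x))}{\bar y(x)}
\]
satisfies $\Gamma\leq\frac18$, $\partial_a\Gamma\leq\frac14$, and
$\partial_x\Gamma\leq2xa\leq\frac12$, where the last bound holds
because $m(s)/s$ is decreasing. We substitute
Lemma~\ref{lem:lowprice} and~\eqref{eq:plin} into~\eqref{eq:c} and
use~\eqref{eq:m}, the concentration of $Y_x$ at
$\bar y(x)\in[1,1.119]$, and the growth bound of Lemma~\ref{lem:cont}.
This gives
\begin{align}
c(x)&\geq t\,\Gamma(x,w-5\eps)-C\eps(|w-x|+\eps),
&&0\leq x\leq\tfrac12,\label{eq:c1}\\
c(x)&\geq x^2/2-\eps^2,&&w+\eps\leq x\leq\tfrac12,\label{eq:c2}
\end{align}
and $c(x)\leq t\,\Gamma(x,w+\eps)+C\eps^2$ at a point of the form
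$x=w-C\eps^2$. Testing with this point, we obtain
\begin{equation}\label{eq:W0}
W_0(v)\geq vw-t\,\Gamma(w,w+\eps)-C\eps^2 .
\end{equation}

The right side of~\eqref{eq:W0} is at least $0.48v-0.1-C\eps^2$.
By~\eqref{eq:c2}, an order in $[w+\eps,\frac12]$ brings at most
$v/2-1/8+\eps^2$, which is smaller. Thus, $\beta_0(v)\leq w+\eps$. If
$x=\beta_0(v)\leq w$, then~\eqref{eq:c1}, \eqref{eq:W0}, and $t<0.8$
yield
\[
v(w-x)\leq0.8\Bigl(\frac{6\eps}4+\frac{w-x}2\Bigr)+C\eps(w-x+\eps),
\]
that is, $(v-0.4-C\eps)(w-x)\leq1.2\eps+C\eps^2$. Both lower bounds on
$\beta_0$ follow.

From these bounds, \eqref{eq:c1}, and~\eqref{eq:W0} we see that
$W_0(t)$ is within $C\eps$ of
\[
tw-t\,\Gamma(w,w)=tw-\frac{tw^3}{1+w^2}=\frac{w}{2t}. \qedhere
\]
\end{proof}

The next lemma excludes very large orders, whatever the behavior of
the types above $300$.

\begin{Lemma}\label{lem:far}
If $v\leq300$ and $x\geq400$, then $vx-c(x)\leq v^2/2-1$.
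\end{Lemma}

\begin{proof}
Let $y\geq390$ and $a=\min(300,0.49y)$. We claim that
\begin{equation}\label{eq:pfar}
p(y)\geq a-2/y .
\end{equation}
By~\eqref{eq:ell}, we may assume that $|\rho(v)-v|\leq10^{-3}$ and,
almost everywhere, $|\rho'-1|\leq10^{-3}$ on $[t,300]$. On $[1,a]$ the
logarithm of the density of $\pi_y$ is Lipschitz. By~\eqref{eq:m}, its
derivative is at least
\[
d\bigl(-v+\rho'(v)\,(y\,m_d(\rho(v)y)-\rho(v))\bigr)
\geq d\bigl(-v+0.999(y-v-1)\bigr)\geq\frac{d\,y}{100}.
\]
Comparison with the exponential distribution shows that
\[
\int_{[1,a]}(a-v)\,\pi_y(dv)\leq\frac{100}{d\,y}.
\]
If $v\leq1$, then $K_d(\rho(v),y)\geq y^2/2-1.1y$. If $v\in[3,4]$, then
the choice $u=0.8$ in the formula for $\Lambda$ gives
$K_d(\rho(v),y)\leq y^2/2-2.3y+9$. As $I(3)<3$, we have
$\chi([3,4])\geq e^{-3d}$, and hence $\pi_y([0,1])\leq e^{-dy}$.
Finally, $\min(v,a)\leq2\rho(v)$ for all $v\geq1$. Thus,
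\[
p(y)\geq\int_{[1,\infty)}\min(v,a)\Bigl(1-\frac1{2\rho(v)y}\Bigr)\pi_y(dv)
\geq a-ae^{-dy}-\frac{100}{d\,y}-\frac1y,
\]
and~\eqref{eq:pfar} follows.

Let $x\geq400$. We have $Y_x\geq x+\ip{U}{\bx}/(\sqrt d\,|\bx|)$, and
the Chebyshev inequality gives $\PP(Y_x<0.99x)\leq x^{-2}$ for
$d\geq10^4$. From~\eqref{eq:m}, \eqref{eq:c}, and~\eqref{eq:pfar} we
obtain
\[
c(x)\geq x\Bigl(\min(300,0.48x)-\frac3x\Bigr)\Bigl(1-\frac1{x^2}\Bigr)^2
\geq x\min(300,0.48x)-5 .
\]
Consequently, $300x-c(x)\leq400\cdot108+5<300^2/2-1$. For $v\leq300$
this gives
\[
vx-c(x)\leq\frac{300^2}2-1-300(300-v)\leq\frac{v^2}2-1. \qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:middle}
For $v\in[\frac34,300]$ the maximizer $\beta_1(v)$ is unique and
$W_1(v)=v^2/2+o(1)$. The function
$\widehat z(v)=\beta_1(v)-v-\ell(v)$ is continuously differentiable on
this interval and $|\widehat z|+|\widehat z\,'|\lesssim e^{-2\eta d}$.
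\end{Lemma}

\begin{proof}
Put $f_2(\by)=f(\by)-\by/2-f_1(\by)$. If $y\in[1.115,410]$, then
$y^2-2t^2\geq0.003$. For small $\eta$, Lemma~\ref{lem:weights},
\eqref{eq:xi}, and~\eqref{eq:GH} show that
$|f_2(\by)|\lesssim e^{-2\eta d}$ for such $y$.

Let $x\in[\frac12,400]$. Then $\bar y(x)\in[1.118,401]$, so that $Y_x$
leaves $[1.115,410]$ with probability $\lesssim e^{-\alpha d}$.
Moreover, $\E|f_2(\bx+U)|^4\lesssim1$ by Lemma~\ref{lem:cont}
and~\eqref{eq:xi}. For $\eta\leq\alpha/8$ we conclude that
\[
\bigl(\E|f_2(\bx+U)|^2\bigr)^{1/2}\lesssim e^{-2\eta d}.
\]
Each partial derivative of $\E f_2(\bx+U)$ is the expectation of
$f_2(\bx+U)$ times a Hermite polynomial in $U$. Hence, the derivatives
of order at most two obey the same bound. The gradient of
$\E\ip{\bx}{f(\bx+U)}$ is radial with the profile $c'$. In view
of~\eqref{eq:ident},
\[
c'(x)=x-\ell(x)+k(x),\qquad |k(x)|+|k'(x)|\lesssim e^{-2\eta d},
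\]
and, by~\eqref{eq:xi}, $c(x)=x^2/2+o(1)$.

It follows from~\eqref{eq:ell} that $c$ is strictly convex on
$[\frac12,400]$ and that the equation $c'(\beta)=v$ has a solution
$\beta=\beta(v)$ there, with
\[
|\beta-v|+|\beta'-1|\lesssim e^{-\eta d}.
\]
This order brings $v^2/2+o(1)$. By Lemma~\ref{lem:far}, it is the only
maximizer on $[\frac12,M]$. Finally,
\[
\widehat z=\ell(\beta)-\ell(v)-k(\beta),\qquad
\widehat z\,'=\ell'(\beta)(\beta'-1)+\ell'(\beta)-\ell'(v)-k'(\beta)\beta',
\]
and both expressions are $\lesssim e^{-2\eta d}$ by~\eqref{eq:ell}.
\end{proof}

\begin{Lemma}\label{lem:fixed}
There is $\theta\in\Theta$ such that $|w-\tau^3|+|t-\tau|\leq C\eps$
and the profile~\eqref{eq:rho} coincides with $\beta_0$ on $[0,t)$ and
with $\beta_1$ on $[t,\infty)$. This profile is nondecreasing and
\begin{equation}\label{eq:optM}
\rho(v)\in\argmax_{0\leq x\leq M}\,(vx-c(x)),\quad v\geq0 .
\end{equation}
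\end{Lemma}

\begin{proof}
We define
$\Phi(\theta)=(\widehat w,\widehat\sigma,\widehat z,\widehat b)$, where
$\widehat w$ is the point of $[0.48,0.49]$ nearest to
$w+W_1(t)-W_0(t)$ and, on the respective domains,
\[
\widehat\sigma(v)=\beta_0(v)-w,\qquad
\widehat z(v)=\beta_1(v)-v-\ell(v),\qquad
\widehat b(v)=\beta_1(v).
\]
Lemmas~\ref{lem:small} and~\ref{lem:middle} and the monotonicity of
$\beta_0$ and $\beta_1$ show that $\Phi(\Theta)\subset\Theta$.

Let $\theta_n\to\theta$. By Lemma~\ref{lem:local}, the linear map
$z\mapsto\ell$ is continuous for the uniform norms. Thus,
$\rho_n\to\rho$ in $\chi$-measure and, by Lemma~\ref{lem:cont},
$c_n\to c$ uniformly on $[0,M]$. Hence, the functions $W_0$ and $W_1$
converge locally uniformly, and the maximizers converge at every $v$
where the limiting maximizer is unique. This gives the convergence of
$\widehat w$, $\widehat\sigma$, and $\widehat b$. It also gives the
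pointwise convergence of $\widehat z$, which is uniform owing to the
common Lipschitz bound. Therefore, $\Phi$ is continuous, and the
Schauder theorem provides a fixed point $\theta$. With the versions
$\sigma=\widehat\sigma$ and $b=\widehat b$, its profile is composed of
$\beta_0$ and $\beta_1$ as claimed and so is nondecreasing.

By Lemmas~\ref{lem:small} and~\ref{lem:middle}, $W_1(t)-W_0(t)$ is
within $C\eps$ of
\[
\frac{t^2}2-\frac w{2t}
=\frac{(1-w^2)(1-4w^2-w^4)}{16\,t\,(t^3+w)} .
\]
This function of $w$ is strictly positive at $0.48$ and strictly
negative at $0.49$. Its only zero in between is simple and equals
$(\sqrt5-2)^{1/2}=\tau^3$, where $t=\tau$. Hence, the equality
$\widehat w=w$ is impossible at the endpoints. It follows that
$W_1(t)=W_0(t)$ and $|w-\tau^3|+|t-\tau|\leq C\eps$.

The slopes of $W_0$ are at most $\frac12$ and those of $W_1$ are at
least $\frac12$. Thus, $W_0\geq W_1$ on $[0,t]$ and $W_0\leq W_1$ on
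$[t,\infty)$, which proves~\eqref{eq:optM}.
\end{proof}

\section{Removal of the bound on orders}\label{sec:limit}

We fix $\eps$ and $d\geq d(\eps)$. For an integer $M\geq400$, let
$\rho_M$ be the profile from Lemma~\ref{lem:fixed} and $Q_M$ be the
corresponding order.

\begin{Lemma}\label{lem:moments}
For every $v\geq0$ and every integer $k\geq1$,
\[
\sup_M\rho_M(v)<\infty,\qquad \sup_M\E|Q_M|^{2k}<\infty .
\]
\end{Lemma}

\begin{proof}
We drop the index $M$. In this proof the constants may depend on $d$
and $k$, but not on $M$. The function $W=\max(W_0,W_1)$ is nonnegative
and
\begin{equation}\label{eq:W}
\E[\ip{Q}{V-S}\mid V]=d\cdot W(\|V\|).
\end{equation}
Lemma~\ref{lem:profit} gives $\E W(\|V\|)\leq\frac12$.
By~\eqref{eq:optM}, $W(r)\geq W(v)+\rho(v)(r-v)$ for all $r$. Hence,
$\rho(v)\,\E(\|V\|-v)^+\leq\frac12$, which is the first claim.

Let $\psi(\bx)=(1+|\bx|^2)^k$, $R=Q+U$, and
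\[
a_0=\E\psi(Q),\qquad a_2=\E[\psi(Q)|V|^2].
\]
Both numbers are finite, because $Q$ is bounded. The inequality
$\psi(\bx+\by)\leq2^k\psi(\bx)\psi(\by)$ and the mean value theorem
give
\[
|\psi(Q)Q-\psi(R)R|\leq C\,|U|\,\psi(U)\sqrt{\psi(Q)\psi(R)} .
\]
As $S=\E[V\mid R]$, we have $\E\ip{\psi(R)R}{V-S}=0$ and
\[
\E[\psi(R)|V-S|^2]\leq\E[\psi(R)|V|^2]\leq Ca_2 .
\]
From~\eqref{eq:W}, the Cauchy--Schwarz inequality, and the
independence of $U$ and $V$ we obtain
\[
d\cdot\E[\psi(Q)W(\|V\|)]=\E\ip{\psi(Q)Q-\psi(R)R}{V-S}\leq C\sqrt{a_0a_2}.
\]

By Lemma~\ref{lem:cont}, $c(x)\leq2x(x+5)$. For $v\leq M$ the order
$x=v/4$ is available and shows that $v^2\leq C(1+W(v))$. If
$\|V\|>M$, then $\psi(Q)\leq\psi(V)$. Since $a_0\geq1$, it follows that
\[
a_2\leq C\bigl(a_0+\sqrt{a_0a_2}\bigr),
\]
and so $a_2\leq C_1a_0$ for a constant $C_1$. Then
\[
a_0\leq\E[\psi(Q)1_{\{|V|^2\leq2C_1\}}]+\frac{a_0}2 .
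\]
By the first claim and the monotonicity of $\rho$, the last
expectation is bounded uniformly in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $\delta$, we take $\eps$ small and then $d$ large. By
Lemmas~\ref{lem:lowprice}, \ref{lem:small}, and~\ref{lem:fixed},
together with~\eqref{eq:ell} and~\eqref{eq:plin}, the inequalities in
items~(b) and~(c) hold for $\rho_M$, $p_M$, and $t_M$, for every
$M\geq400$.

Lemma~\ref{lem:moments} and the Helly theorem provide a sequence
$M\to\infty$ along which $t_M\to t$ and $\rho_M$ converges pointwise to
a finite nondecreasing function $\rho$. Let $q$ be the radial map with
this profile and $f$ be given by~\eqref{eq:bayes}, so
that~\eqref{eq:eff} holds. By Lemma~\ref{lem:cont}, $f$ has linear
growth, $p_M\to p$ pointwise, and $c_M\to c$ locally uniformly. Hence,
items~(b) and~(c) are preserved, and~\eqref{eq:optM} turns
into~\eqref{eq:opt1}. Thus, $(q,f)$ is an equilibrium. The moments of
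$Q$ are finite by Lemma~\ref{lem:moments} and the Fatou lemma.
\end{proof}

\appendix
\section{The linearized equilibrium equation}\label{sec:lin}

Let $\gamma$ be the standard Gaussian measure on $\R^d$ and
$\|\cdot\|_r$ be the norm in $\cL^r(\gamma;\R^d)$. We use the
Ornstein--Uhlenbeck operators
\[
N=\bx\cdot\nabla-\Delta,\qquad
T_sh(\bx)=\E h\bigl(s\bx+\sqrt{1-s^2}\,U\bigr),\quad 0<s<1,
\]
which act on maps $h:\R^d\to\R^d$ coordinate by coordinate, and define
\[
\cA=-\tfrac12\,(1+\bx\cdot\nabla)(N-1)\,T_{1/2}.
\]
For $h\in\cL^2(\gamma;\R^d)$ the map $T_sh$ is smooth, and
differentiation of the Gaussian kernel gives
\begin{equation}\label{eq:der}
|\nabla^jT_sh(\bx)|\leq C_{s,j}\,
\E\bigl[(d+|U|)^j\,\bigl|h\bigl(s\bx+\sqrt{1-s^2}\,U\bigr)\bigr|\bigr].
\end{equation}
Nelson's hypercontractivity theorem~\cite{Nelson} states that
$\|T_sh\|_{r'}\leq\|h\|_r$ whenever $1<r\leq r'$ and
$s^2(r'-1)\leq r-1$.

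\begin{Lemma}\label{lem:res}
For every bounded Borel map $\zeta:\R^d\to\R^d$ the equation
$\xi=\zeta+\cA\xi$ has a unique solution in $\cL^2(\gamma;\R^d)$. If
$\zeta$ is radial, then so are $\xi$ and $\cA\xi$. For every $r\geq2$
there is a constant $C_r$, independent of $d$, such that
\[
\|\xi\|_r\leq e^{C_r\log^2d}\sup|\zeta| .
\]
\end{Lemma}

\begin{proof}
We write $T_{1/2}=T_sT_s$ with $s=1/\sqrt2$. For $r\geq2$, Nelson's
theorem gives $\|T_sh\|_{r+1}\leq\|h\|_r$. By~\eqref{eq:der} and the
inequalities of Jensen and H\"older, the operator
$(1+\bx\cdot\nabla)(N-1)T_s$ maps $\cL^{r+1}$ to $\cL^{r+1/2}$ with
norm at most $C_rd^{\,C}$. Hence,
\begin{equation}\label{eq:hyper}
\|\cA h\|_{r+1/2}\leq C_rd^{\,C}\|h\|_r,\quad r\geq2 .
\end{equation}

The space $\cL^2(\gamma;\R^d)$ is the orthogonal sum of the spaces
$\mathcal H_k$, $k\geq0$, spanned by the Hermite polynomials of
degree~$k$. On $\mathcal H_k$ we have $N=k$, $T_{1/2}=2^{-k}$, and
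$\bx\cdot\nabla=k+\Delta$. Therefore, $1-\cA=D+B$, where, on
$\mathcal H_k$,
\[
D=1+\frac{k^2-1}{2^{k+1}}\geq\frac12,\qquad
B=\frac{k-1}{2^{k+1}}\,\Delta .
\]
The Laplacian maps $\mathcal H_k$ to $\mathcal H_{k-2}$, and
\[
\|\Delta h\|_2^2\leq d\sum_{i,j}\|\partial_i\partial_jh\|_2^2
=d\,k(k-1)\|h\|_2^2,\quad h\in\mathcal H_k .
\]
Thus, $D^{-1}B$ maps $\mathcal H_k$ to $\mathcal H_{k-2}$ with norm at
most $\sqrt d\,k^22^{-k}\leq5\sqrt d\,2^{-k/2}$. Its $n$th power
vanishes on $\mathcal H_k$ for $k<2n$ and sends the other
$\mathcal H_k$ to mutually orthogonal spaces. It follows that
\[
\sum_{n\geq0}\|(D^{-1}B)^n\|\leq
\sum_{n\geq0}(5\sqrt d)^n\,2^{-n(n+1)/2}\leq e^{C\log^2d}.
\]
Hence, $1-\cA=D(1+D^{-1}B)$ is invertible, and the required bound holds
for $r=2$. For $r>2$ we take an integer $j\geq2r$ and
apply~\eqref{eq:hyper} repeatedly to the terms of
\[
\xi=\zeta+\cA\zeta+\dots+\cA^{j-1}\zeta+\cA^j\xi .
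\]

Radial maps are those that commute with all orthogonal matrices $O$.
As $\cA$ commutes with $h\mapsto O^{-1}h(O\,\cdot)$, the assertion
about them follows from the uniqueness.
\end{proof}

Let $\zeta$ be radial and bounded, $\xi=\zeta+\cA\xi$, $\ell$ be the
profile of $\cA\xi$, and $f_1$ and $Z$ be as in~\eqref{eq:f1}. We take
$Z$ independent of $U$.

\begin{Lemma}\label{lem:local}
For $x\leq400$ and $y\leq410$, the left sides of~\eqref{eq:ell}
and~\eqref{eq:xi} do not exceed $e^{o(d)}\sup|\zeta|$, where $o(d)$
depends only on $d$.
\end{Lemma}

\begin{proof}
Let $X$ be a Gaussian vector with mean $\mathbf a$,
$\|\mathbf a\|\leq205$, and covariance $s\,\mathrm{Id}$,
$s\in\{\frac12,\frac34\}$. The density of its law with respect to
$\gamma$ is at most
$s^{-d/2}e^{|\mathbf a|^2/(2(1-s))}\leq e^{Cd}$. For $r\geq8$,
Lemma~\ref{lem:res} gives
\[
\bigl(\E|\xi(X)|^8\bigr)^{1/8}\leq e^{Cd/r}\|\xi\|_r
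\leq e^{Cd/r+C_r\log^2d}\sup|\zeta| .
\]
Since $r$ is arbitrary, the left side is at most
$e^{o(d)}\sup|\zeta|$. We apply this to $X=\by/2+Z$ and to
$X=(\bx+U)/2+Z$; the latter vector has the law that appears in
$T_{1/2}\xi(\bx)$. The H\"older inequality, used in~\eqref{eq:f1}
and~\eqref{eq:der}, gives the result, as all other factors are bounded
by powers of $d$.
\end{proof}

\begin{Lemma}\label{lem:ident}
For every $\bx\in\R^d$ we have
$\nabla\,\E\ip{\bx}{f_1(\bx+U)}=-\cA\xi(\bx)$.
\end{Lemma}

\begin{proof}
Let $h(\by)=\E\xi(\by/2+Z)$. Differentiation of the Gaussian kernel
gives
\[
\E[Z_i\,\xi(\by/2+Z)]=\partial_ih,\qquad
\E[Z_iZ_j\,\xi(\by/2+Z)]=\partial_i\partial_jh+\tfrac12\delta_{ij}h .
\]
A smooth radial map has a symmetric Jacobian. Therefore,
\[
f_1=\tfrac12(\by\cdot\nabla)h-\Delta h-\tfrac12h .
\]
We have $\E h(\bx+U)=T_{1/2}\xi(\bx)$ and, by Gaussian integration by
parts, the average of $(\by\cdot\nabla)h$ at $\by=\bx+U$ equals
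$(\bx\cdot\nabla+\Delta)T_{1/2}\xi(\bx)$. Hence,
\[
F(\bx):=\E f_1(\bx+U)=\tfrac12(N-1)T_{1/2}\xi(\bx).
\]
As $F$ is smooth and radial,
$\nabla\ip{\bx}{F}=(1+\bx\cdot\nabla)F=-\cA\xi$.
\end{proof}

\end{document}
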